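\documentclass[12pt,centertags]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2.2cm,right=2.2cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\kz}{\mathfrak{z}}
\newcommand{\ct}{\mathbf{c}_t}
\newcommand{\nad}{\nabla^{\mathrm{ad}}}
\newcommand{\wi}{\widetilde}
\newcommand{\var}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ah}{\widehat{\mathrm{A}}}
\DeclareMathOperator{\End}{End}
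\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The comparison formula for equivariant $\eta$-forms]
{A short proof of the comparison formula for equivariant $\eta$-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Liu and Ma which compares the
equivariant $\eta$-form with its infinitesimal version, including the
construction of the latter. The small time analysis is reduced to upper
bounds, which we read off from the Volterra series of the heat kernel in
a weighted norm on the Clifford algebra. The limits then follow from the
local family index theorem and Vitali's theorem.
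\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}\label{s0}

Donnelly's equivariant $\eta$-invariant \cite{D78} is the boundary term
in the Lefschetz version of the index theorem of Atiyah, Patodi and
Singer \cite{APS75}. It need not be continuous on the group. Goette
\cite{Go00} described its singularity at the identity, in the direction
of a Killing field without zeros, by comparing it with a formal power
series, the infinitesimal $\eta$-invariant. Liu and Ma \cite{LM22} showed
that this series converges. They proved an exact comparison formula at
every element of the group, for Killing fields which may vanish, and for
the $\eta$-forms of Bismut and Cheeger \cite{BC89}. Their formula is an
ingredient of the localization theorems in \cite{LM20,LM26}.

The proof in \cite{LM22} is modelled on the work of Bismut and Goette
\cite{BG00} on holomorphic torsion, which rests on that of Bismut and
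Lebeau \cite{BL91}. The rescaled operators have no uniform lower bound.
Their heat kernels are therefore built as infinite sums by finite
propagation speed, and estimated through resolvents in weighted Sobolev
spaces. This is done in three asymptotic regimes, one of them with two
small parameters, and the limits are computed by Mehler's formula. The
recent variants in \cite[\S1.5]{LM26} and \cite{Li26} follow the same
method. The purpose of this paper is to prove the results of \cite{LM22}
without this machinery.

We first state these results. Let $\pi:W\to B$ be a submersion of closed
manifolds with fiber $X$ of dimension $n$, even or odd. Let $G$ be a
compact Lie group which acts on $W$ and preserves each fiber and an
orientation of $TX$. We fix a horizontal subbundle $T^HW$, a metric
$g^{TX}$, and a Hermitian Clifford module $\mE$ of $TX$ with a Hermitian
Clifford connection $\nabla^{\mE}$, all $G$-equivariant. Let $D$ be the
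fiberwise Dirac operator and $\bB_t$ the rescaled Bismut superconnection.
\textbf{We assume that $\Ker D$ is a vector bundle over $B$.}

Let $\wi{\Tr}$ be the supertrace if $n$ is even, and the part of odd form
degree of the trace if $n$ is odd. Let $\psi$ multiply forms of degree
$2j$ by $(2i\pi)^{-j}$, and forms of degree $2j+1$ by
$\pi^{-1/2}(2i\pi)^{-j}$. For $g\in G$, let $\kz(g)$ be the Lie algebra
of its centralizer, and let $W^g\to B$ be its fixed point set, with fiber
$X^g$. For $K\in\kz(g)$, let $K^X$ be the induced vector field and
$\mL_K$ the Lie derivative. Let $\vartheta=\vartheta_K$ be the $1$-form
on $W$ which is dual to $K^X$ on $TX$ and vanishes on $T^HW$. For $|K|$
small, we write
\[
\alpha_K=\Ah_{g,K}(TX,\nabla^{TX})\ch_{g,K}(\mE/\mS,\nabla^{\mE})
\]
for the Kirillov integrand on $W^g$ (see Section \ref{s1.2}).

\begin{thm}[Liu--Ma]\label{t0.1}
For $g\in G$ there is $\beta>0$ such that for $K\in\kz(g)$ with
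$|K|<\beta$, the integral
\begin{equation}\label{0.1}
\wi\eta_{g,K}=-\int_0^{\infty}\Big\{\psi\wi{\Tr}\Big[g\exp\Big(-\Big(\bB_t
+\frac{c(K^X)}{4\sqrt t}+dt\wedge\frac{\partial}{\partial t}\Big)^2
-\mL_K\Big)\Big]\Big\}^{dt}dt
\end{equation}
converges to a smooth form on $B$, and
\begin{equation}\label{0.2}
d\wi\eta_{g,K}=\int_{X^g}\alpha_K-
\begin{cases}
\ch_{ge^K}(\Ker D,\nabla^{\Ker D})&\text{if $n$ is even},\\
0&\text{if $n$ is odd}.
\end{cases}
\end{equation}
For fixed $K$, the form $\wi\eta_{g,zK}$ is holomorphic in $z\in\C$ for
$|zK|<\beta$.
\end{thm}

The equivariant $\eta$-form is $\wi\eta_g=\wi\eta_{g,0}$. The main
theorem is the following.

\begin{thm}[Liu--Ma]\label{t0.2}
For $g\in G$ there is $\beta>0$ such that for $K\in\kz(g)$ with
$0<|K|<\beta$, the integral
\begin{equation}\label{0.3}
\mM_{g,K}=-\int_0^{\infty}\int_{X^g}\frac{\vartheta}{2i\pi v}
\exp\Big(\frac{d\vartheta-2i\pi|K^X|^2}{2i\pi v}\Big)\alpha_K\,\frac{dv}{v}
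\end{equation}
converges to a smooth form on $B$, and
\begin{equation}\label{0.4}
\wi\eta_{g,K}=\wi\eta_{ge^K}+\mM_{g,K}\qquad\text{modulo exact forms on }B.
\end{equation}
The function $z^{\lfloor(\dim W^g+1)/2\rfloor}\mM_{g,zK}$ extends to a
real analytic function of $z\in(-1,1)$, and
\begin{equation}\label{0.5}
d\mM_{g,K}=\int_{X^g}\alpha_K-\int_{X^{ge^K}}
\Ah_{ge^K}(TX,\nabla^{TX})\ch_{ge^K}(\mE/\mS,\nabla^{\mE}).
\end{equation}
\end{thm}

We keep the outer frame of \cite{LM22}. Stokes' formula is applied to a
closed form $\Phi$ depending on two parameters, $t$ and $u=1/v$, on the
region $0\le u\le1/t$. The difficulty lies in the limit $t\to0$ along the
whole interval $0\le u\le 1/t$. We handle it by three observations.

First, \emph{upper bounds suffice}. Replace $K$ by $zK$. The Taylor
coefficients in $z$ of the heat trace are heat traces of an ordinary
family of Dirac operators, so the local family index theorem gives their
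limits. A bound for complex $z$ then gives the limit of the trace itself,
by Vitali's theorem. No model operator is needed.

Second, \emph{the Volterra series gives these bounds}. Its terms are
integrals over geodesic polygons. In a suitable norm on the Clifford
algebra, the holonomy of a polygon of length $L$ is at most
$e^{\var L^2/t}$ with $\var$ small, and the Gaussian factors absorb this.
The missing lower bound for the operators plays no role.

Third, \emph{the zeros of $K^X$ only require another norm}. We give a
Clifford monomial with $q$ factors normal to the zeros the weight
$u^{-\lfloor q/2\rfloor}$, up to a constant. The integer part records a
parity cancellation, and the same estimate then bounds the $du$-component
of $\Phi$ by $C(1+u)^{-3/2}$, uniformly in $t$. Dominated convergence
replaces the two intermediate regimes in parts b) and d) of
\cite[Theorem 4.3]{LM22}.

Several ingredients are borrowed. The auxiliary fibration which turns $K$
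into a curvature is due to Bismut \cite{Bi86}, and it underlies
\cite{Go00}. The Volterra series is classical \cite[Chapter 2]{BGV}. Fine
and Sawin \cite{FS17} proved the local index theorem with products of
approximate heat kernels built from parallel transport. Our weights are a
form of Getzler's rescaling \cite{Ge86}. A second scale near the zeros,
and trivializations along broken geodesics, appear in
\cite{Bi97,BG00,LM22}. The treatment of $dt$ as a base variable goes back
to Bismut and Freed \cite{BF86}. For large time we use the perturbation
theory of an isolated eigenvalue \cite{Ka}, in the spirit of
\cite[Chapter 9]{BGV}.

\begin{rem}
Apart from the standard formalism of superconnections and heat kernels,
the only results of local index theory which we quote are those in
Theorem \ref{t1.1}. None of them involves $K$. In Theorem \ref{t0.2}, the
number $\beta$ does not depend on the direction of $K$, which is slightly
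more than is stated in \cite{LM22}.
\end{rem}

The paper is arranged as follows. Section \ref{s1} recalls the Bismut
superconnection and derives a Lichnerowicz formula. Section \ref{s2}
treats $\mM_{g,K}$. In Section \ref{s3} we state two intermediate results
and deduce Theorems \ref{t0.1} and \ref{t0.2} from them. These results
are proved in Sections \ref{s4} and \ref{s5}.

\smallskip
\noindent\textbf{Notation.} Repeated indices are summed, and
$[\cdot,\cdot]$ is the supercommutator. If $\gamma_0,\gamma_1$ do not
contain $dt$, then $\{\gamma_0+dt\wedge\gamma_1\}^{dt}=\gamma_1$. Fiber
integrals satisfy
$\int_X\pi^*\gamma\wedge\gamma'=\gamma\wedge\int_X\gamma'$. We write
$\ell$ for the locally constant function $\dim X^g$. Since $g$ preserves
the orientation, $n-\ell$ is even. We do not assume that $X^g$ is
orientable.

\section{The Bismut superconnection}\label{s1}

This section fixes our conventions and lists the classical results that
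we use. We then bring in $K$ by means of an auxiliary fibration.

\subsection{Clifford variables and connections}\label{s1.1}

Let $e_i$ be an orthonormal frame of $TX$. Let $f_p$ be the horizontal
lift of a frame of $TB$, with dual frame $f^p$. Choose a metric $g^{TB}$.
The Levi-Civita connection of $g^{TB}\oplus g^{TX}$ induces a connection
$\nabla^{TX}$ on $TX$, and we write it as
$(\nabla^{TB}\oplus\nabla^{TX})+S$. Put
$T^H=-\frac12P^{TX}[f_p,f_q]f^pf^q$, where $P^{TX}$ is the vertical
projection. For $U,U'\in TX$ we have (see \cite[\S1]{Bi86},
\cite[\S1.1]{Bi97})
\begin{equation}\label{1.1}
\begin{gathered}
\nabla^{TX}_{f_p}=\mL_{f_p}+\tfrac12(g^{TX})^{-1}\mL_{f_p}g^{TX},\\
\la S(U)U',f_p\ra=-\tfrac12(\mL_{f_p}g^{TX})(U,U'),\qquad
\la S(U)f_p,f_q\ra f^pf^q=\la T^H,U\ra .
\end{gathered}
\end{equation}
With $\nabla^{\bE}=f^p(\nabla^{\mE}_{f_p}+\frac12\dv_Xf_p)$, the Bismut
superconnection is
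\[
\bB_t=\sqrt t\,D+\nabla^{\bE}-\frac{c(T^H)}{4\sqrt t}.
\]
We denote by $\nabla^{\Ker D}$ the orthogonal projection of
$\nabla^{\bE}$ on $\Ker D$.

We compute in the bundle of algebras
\[
\mA=\big(\pi^*\Lambda(T^*B)\widehat\otimes c(TX)\big)\otimes\End_{c(TX)}(\mE),
\]
where $c(U)^2=-|U|^2$ and $c(U)$ is odd, whatever the parity of $n$. Let
$\wi{\tr}:\mA\to\pi^*\Lambda(T^*B)$ be the supertrace on $\mE$ if $n$ is
even, and the trace of the part which is odd in $c(TX)$ if $n$ is odd. On
even elements, $\wi{\tr}$ is cyclic and is the pointwise version of
$\wi{\Tr}$. It vanishes on every monomial which does not contain
$c(e_1)\cdots c(e_n)$. At a point of $X^g$, lift the rotation $dg$ of the
normal space to the spin group. This shows that
\begin{equation}\label{1.2}
g\text{ acts on }\mE\text{ as an element of }
c^{\mathrm{even}}(N_{X^g/X})\otimes\End_{c(TX)}(\mE).
\end{equation}

Put $\ct(e^i)=\sqrt t\,c(e_i)$ and $\ct(f^p)=f^p$. Extend $\ct$
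multiplicatively to products of distinct basis covectors. This gives an
isomorphism of vector bundles
$\ct:\Lambda(T^*W)\otimes\End_{c(TX)}(\mE)\to\mA$. We call
$\ct^{-1}(A)$ the \emph{symbol} of $A$. Along the fibers, define a
connection on $\pi^*\Lambda(T^*B)\otimes\mE$ by
\[
\nabla^t=\nabla^{\mE}+\frac1{2\sqrt t}\la S(\cdot)e_j,f_p\ra c(e_j)f^p
+\frac1{4t}\la T^H,\cdot\ra .
\]
As $\var\to0$, the Levi-Civita connection of
$\var^{-1}g^{TB}\oplus g^{TX}$ converges to
$\nad=(\nabla^{TB}\oplus\nabla^{TX})+P^{TX}S$ \cite[\S10.1]{BGV}. For
$U\in TX$, we have $\nad_Uf^p=0$ and
$\nad_Ue^j=\nabla^{TX}_Ue^j+\la S(U)e_j,f_p\ra f^p$. Checking on
generators, we get
\begin{equation}\label{1.3}
[\nabla^t_U,\ct(\gamma)]=\ct(\nad_U\gamma),
\end{equation}
where $\nad$ acts on $\End_{c(TX)}(\mE)$ through $\nabla^{\mE}$. Thus
parallel transport for $\nabla^t$ acts on symbols by parallel transport
for $\nad$, which does not depend on $t$.

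\subsection{Three classical results}\label{s1.2}

Let $R^{TX}$ be the curvature of $\nabla^{TX}$, and let
\[
R^{\mE/\mS}=(\nabla^{\mE})^2-\tfrac14\la R^{TX}e_i,e_j\ra c(e_i)c(e_j)
\]
be the twisting curvature. On $W^g$, with $N=N_{X^g/X}$, put
\begin{align*}
\Ah_g(TX,\nabla^{TX})&={\det}^{1/2}\Big(\frac{\frac i{4\pi}R^{TX^g}}
{\sinh(\frac i{4\pi}R^{TX^g})}\Big)
\Big(i^{(n-\ell)/2}{\det}^{1/2}\big(1-g\,e^{\frac i{2\pi}R^N}\big)\Big)^{-1},\\
\ch_g(\mE/\mS,\nabla^{\mE})&=\tr_g^{\mE/\mS}\big[\exp(-R^{\mE/\mS}/2i\pi)\big].
\end{align*}
Here $\tr_g^{\mE/\mS}$ is the localized relative trace, a linear map from
$\End_{c(TX)}(\mE)$ to the complexified orientation line of $X^g$
\cite[Definition 6.13]{BGV}. The normalizations are those of
\cite[\S1.3]{LM22}.

We write $\Delta^{\nabla}=\nabla_{e_i}\nabla_{e_i}
-\nabla_{\nabla^{TX}_{e_i}e_i}$ for the fiberwise Laplacian of a
connection $\nabla$, and $\mathrm{scal}$ for the scalar curvature of the
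fiber. The next theorem is local on $B$ and needs no assumption on
$\Ker D$.

\begin{thm}\label{t1.1}
\textup{a) (\cite[Theorem 3.5]{Bi86})} We have
$\bB_t^2=-t\Delta^{\nabla^t}+\frac t4\mathrm{scal}+\ct(R^{\mE/\mS})$.

\textup{b) (\cite[Theorem 4.14]{Bi86}, \cite[Theorem 10.11]{BGV})} For
$U,U'\in TX$, regard $\la R^{TX}U,U'\ra$ as a $2$-form on $W$. Then
\[
(\nabla^t)^2(U,U')=\frac1{2t}\ct\big(\la R^{TX}U,U'\ra\big)+R^{\mE/\mS}(U,U').
\]

\textup{c) (The local family index theorem; \cite[Theorem 4.17]{Bi86},
\cite[Theorem 2.10]{BF86}, \cite[Theorem 1.3]{KLM00})} We have
\[
\lim_{t\to0}\psi\wi{\Tr}[g\exp(-\bB_t^2)]
=\int_{X^g}\Ah_g(TX,\nabla^{TX})\ch_g(\mE/\mS,\nabla^{\mE}).
\]
\end{thm}

Our sign conventions are $K^X(x)=\partial_\tau|_{0}\,e^{\tau K}x$, and
$e^K=\exp(-\mL_K)$ on sections. The moment maps are
$m^{TX}(K)=\nabla^{TX}_{K^X}-\mL_K=\nabla^{TX}_\cdot K^X$,
$m^{\mE}(K)=\nabla^{\mE}_{K^X}-\mL_K$, and
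\[
m^{\mE/\mS}(K)=m^{\mE}(K)-\tfrac14\la m^{TX}(K)e_i,e_j\ra c(e_i)c(e_j).
\]
The forms $\Ah_{g,K}$ and $\ch_{g,K}$ are obtained from $\Ah_g$ and
$\ch_g$ when each curvature $R$ is replaced by $R-2i\pi\,m(K)$. We always
take $\beta$ so small that $\alpha_{zK}$ is holomorphic in $z$ for
$|zK|\le2\beta$.

\subsection{An auxiliary fibration and a Lichnerowicz formula}\label{s1.3}

Let $\kappa=\sum_ja_j\,da_{N+j}$ on $\R^{2N}$, and put $\omega=d\kappa$,
so that $\omega^N\ne0$. Consider the fibration
$W'=\R^{2N}\times W\to\R^{2N}\times B$, with the pulled back metric and
Clifford module. We lift $U\in T\R^{2N}$ horizontally to
$U+\kappa(U)K^X$, and we give $\mE$ the connection
$\nabla^{\mE}-\kappa\,m^{\mE}(K)$. These data are invariant under the
stabilizer of $K$ in $G$, which contains $g$.

\begin{lemma}\label{l1.2}
The connection $\nabla^{\mE}-\kappa\,m^{\mE}(K)$ is a Hermitian Clifford
connection on $W'$. Over $0\in\R^{2N}$, the objects $\bB_t^2$, $\nabla^t$,
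$R^{TX}$ and $R^{\mE/\mS}$ of $W'$ are respectively
\[
\Big(\bB_t+\frac{\omega\,c(K^X)}{4\sqrt t}\Big)^2+\omega\mL_K,\quad
\nabla^t-\frac{\omega\,\vartheta}{4t},\quad
R^{TX}-\omega\,m^{TX}(K),\quad R^{\mE/\mS}-\omega\,m^{\mE/\mS}(K).
\]
\end{lemma}

\begin{proof}
The new horizontal lifts preserve $g^{TX}$. By \eqref{1.1}, the
connection on $TX$ is $\nabla^{TX}-\kappa\,m^{TX}(K)$. This gives the
first assertion and, since $\kappa$ vanishes at $0$, the two curvatures.
The field $K^X$ commutes with the $f_p$, so $T^H$ becomes
$T^H-\omega K^X$. With \eqref{1.1}, this gives the formula for
$\nabla^t$. It also shows that the new superconnection is the sum of
$\bB_t+\omega c(K^X)/4\sqrt t$ and $d^{\R^{2N}}+\kappa\mL_K$. These two
operators supercommute, and the second has square $\omega\mL_K$.
\end{proof}

For $z,u\in\C$, put
\begin{equation}\label{1.4}
\mH=\Big(\bB_t+\frac{z-tu}{4\sqrt t}\,c(K^X)\Big)^2+z\mL_K .
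\end{equation}

\begin{prop}\label{p1.3}
We have $\mH=-t\Delta^{\nabla}+V$, where
$\nabla=\nabla^t-\frac{z+tu}{4t}\vartheta$ and
\begin{equation}\label{1.5}
V=\frac t4\mathrm{scal}+\ct(R^{\mE/\mS})-z\,m^{\mE/\mS}(K)
-\frac u4\ct(d\vartheta)+\frac{zu}4|K^X|^2 .
\end{equation}
\end{prop}

\begin{proof}
Both sides are polynomials in $(z,u)$, so we may take $u\in i\R$. Then
$\nabla^{\mE}-u\vartheta/4$ is an invariant Hermitian Clifford connection.
Using it in place of $\nabla^{\mE}$ subtracts $u\sqrt t\,c(K^X)/4$ from
$\bB_t$, subtracts $u\,d\vartheta/4$ from $R^{\mE/\mS}$, and subtracts
$u|K^X|^2/4$ from $m^{\mE/\mS}(K)$. Apply Theorem \ref{t1.1}~a) to the
corresponding fibration $W'$. By Lemma \ref{l1.2}, we obtain the
proposition with $\omega$ in place of $z$. Taking $N$ large gives it as
an identity of polynomials in $z$.
\end{proof}

\section{The form $\mM_{g,K}$}\label{s2}

In this section we describe $\vartheta$ near its zeros and prove the
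assertions of Theorem \ref{t0.2} on the convergence and analyticity of
$\mM_{g,K}$.

Let $W^{g,K}\to B$ be the zero set of $K^X$ in $W^g$, with fiber
$X^{g,K}$. It is the fixed point set of the compact group generated by
$g$ and $\exp(\R K)$. Along it, $T^HW$ is tangent to $W^{g,K}$. Hence its
normal bundle $\mN$ in $W$ is the normal bundle of $X^{g,K}$ in $X$. The
skew-adjoint map $m^{TX}(K)$ is invertible on $\mN\cap TX^g$. It follows
that $\nu=\dim X^g-\dim X^{g,K}$ is even, and that $|K^X|$ is comparable
to the distance to $X^{g,K}$ near $X^{g,K}$ in $X^g$.

\begin{lemma}\label{l2.1}
For $U\in TW$, we have
\begin{equation}\label{2.1}
\nad_U\vartheta=\tfrac12i_Ud\vartheta,\qquad
|\nad_Ud\vartheta|\le C|U|\,|K^X| .
\end{equation}
At a point $y\in W^{g,K}$, we have $d\vartheta_y\in\Lambda^2\mN_y^*$.
\end{lemma}

\begin{proof}
For each metric $\var^{-1}g^{TB}\oplus g^{TX}$, the field $K^X$ is Killing
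and has dual form $\vartheta$. If $\nabla^\var$ is the Levi-Civita
connection and $R^\var$ its curvature, the Killing identities read
$\nabla^\var_U\vartheta=\frac12i_Ud\vartheta$ and
$\nabla^\var_Ud\vartheta=\pm2\vartheta(R^\var(\cdot,\cdot)U)$. Letting
$\var\to0$ gives \eqref{2.1}. The section $\vartheta$ of $T^*W$ vanishes
along $W^{g,K}$. So $i_Ud\vartheta_y=0$ for $U\in T_yW^{g,K}$.
\end{proof}

The components of $W^g$ on which $K^X$ vanishes identically do not
contribute to \eqref{0.3}, and we discard them for the rest of this
section. Let $\widehat W^g\to B$ be the fibration obtained by passing to
polar coordinates around $W^{g,K}$ in $W^g$. Its fiber $\widehat X^g$ is
a compact manifold with boundary. As in Bott's proof of his residue
formula \cite{Bo67}, put $\lambda=\vartheta/|K^X|^2$. The formula below
should be compared with \cite[Proposition 2.2]{Go09} and
\cite[Remark 3.4]{LM22}.

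\begin{prop}\label{p2.2}
The form $\lambda$ is smooth on $\widehat W^g$. The integral \eqref{0.3}
converges absolutely, and for real $z$ with $0<|z|\le1$,
\begin{equation}\label{2.2}
\mM_{g,zK}=-\sum_{2j+1\le\dim W^g}(2i\pi z)^{-j-1}
\int_{\widehat X^g}\lambda\,(d\lambda)^j\alpha_{zK}.
\end{equation}
In particular, $\mM_{g,K}$ is smooth, and
$z^{\lfloor(\dim W^g+1)/2\rfloor}\mM_{g,zK}$ is real analytic on
$(-1,1)$.
\end{prop}

\begin{proof}
Use fiberwise normal coordinates $(y,Z)$ around $W^{g,K}$ in $W^g$, and
write $Z=r\theta$ with $|\theta|=1$. By Lemma \ref{l2.1},
$\vartheta=\frac12d\vartheta_y(Z,dZ)+O(|Z|^2)$, and
$d\vartheta_y(Z,dZ)=r^2d\vartheta_y(\theta,d\theta)$. So on
$\widehat W^g$, the form $\vartheta$ is $r^2$ times a smooth form. The
function $|K^X|^2$ is $r^2$ times a smooth positive function. Hence
$\lambda$ is smooth.

Now expand the exponential in \eqref{0.3}, and use
\[
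\vartheta(d\vartheta)^j=|K^X|^{2j+2}\lambda(d\lambda)^j,\qquad
\int_0^\infty|K^X|^{2j+2}v^{-j-2}e^{-|K^X|^2/v}dv=j!\quad(K^X\ne0).
\]
Fubini's theorem gives absolute convergence and \eqref{2.2} for $z=1$.
Replacing $K$ by $zK$ replaces $\lambda$ by $\lambda/z$.
\end{proof}

\section{A proof of Theorems \ref{t0.1} and \ref{t0.2}}\label{s3}

Here we state two intermediate results, whose proofs are postponed to
Sections \ref{s4} and \ref{s5}, and we derive the two theorems from them.

\subsection{Two intermediate results}\label{s3.1}

Fix $g\in G$ and $K\in\kz(g)$. For $z\in\C$, consider the following
superconnection and differential form over
$\R_{+,t}^*\times\R_u\times B$:
\begin{equation}\label{3.1}
\bA=\bB_t+\frac{z-tu}{4\sqrt t}\,c(K^X)+dt\,\frac\partial{\partial t}
+du\,\frac\partial{\partial u},\qquad
\Phi=\psi\wi{\Tr}\big[g\exp(-\bA^2-z\mL_K)\big].
\end{equation}
Since $\bA$ commutes with $g$ and $\mL_K$, the form $\Phi$ is closed
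\cite[Lemma 9.15]{BGV}. Write
\[
\Phi=\Phi^0+dt\,\Phi^t+du\,\Phi^u+dt\,du\,\Phi^{tu}.
\]
The coefficients are forms on $B$ which depend on $(t,u)$ and are entire
in $z$. By Duhamel's formula,
\begin{equation}\label{3.2}
\Phi^0=\psi\wi{\Tr}[g\,e^{-\mH}],\qquad
du\,\Phi^u=\tfrac14\psi\wi{\Tr}\big[g\,du\,\ct(\vartheta)\,e^{-\mH}\big].
\end{equation}
These formulas define $\Phi^0$ and $\Phi^u$ as entire functions of
$(z,u)\in\C^2$.

\begin{thm}\label{t3.1}
In the coordinates $r=t^{-1/2}$ and $\sigma=tu$, the form $\Phi$ extends
smoothly to $(r,\sigma)\in[0,1]^2$, with smooth dependence on $z$. For
$z=1$, its pull-back to $\{r=0\}$ is
$\ch_{ge^K}(\Ker D,\nabla^{\Ker D})$ if $n$ is even, and $0$ if $n$ is
odd.
\end{thm}

\begin{thm}\label{t3.2}
There is $\beta>0$ such that the following holds for $|K|\le\beta$,
uniformly in $0<t\le1$ and on $B$.

\textup{a)} For each $R>0$, the forms $\Phi^0$ and $\Phi^u$ are bounded
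for $z,u\in\C$ with $|z|\le2$ and $|u|\le R$.

\textup{b)} For $m\in\N$ and $|z|\le2$, we have
$\|\Phi^t(t,0)\|_{\cC^m(B)}\le C_m\,t^{-1/2}$.

\textup{c)} For $z=1$ and $0\le u\le1/t$, we have
$|\Phi^u(t,u)|\le C_K(1+u)^{-3/2}$.
\end{thm}

\subsection{The limit as $t\to0$}\label{s3.2}

At $u=0$, the next proposition contains the local Kirillov formula of
Bismut \cite{Bi85} and its family version \cite[Theorem 2.1]{LM22}.

\begin{prop}\label{p3.3}
For $|K|\le\beta$, $|z|<2$ and $u\in\C$, at each point of $B$,
\begin{equation}\label{3.3}
\lim_{t\to0}\,(\Phi^0+du\,\Phi^u)=\int_{X^g}
\exp\Big(\frac{du\wedge\vartheta+u\,d\vartheta-2i\pi zu|K^X|^2}{8i\pi}\Big)
\alpha_{zK}.
\end{equation}
\end{prop}

\begin{proof}
Let first $u$ range over $i\R$. Consider the family
$i\R\times W\to i\R\times B$ with the Hermitian Clifford connection
$\nabla^{\mE}-u\vartheta/4$. Its twisting curvature is
$R^{\mE/\mS}-d(u\vartheta)/4$, and its moment map is
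$m^{\mE/\mS}(K)-u|K^X|^2/4$. Apply Theorem \ref{t1.1}~c) to the auxiliary
fibration of this family, over $0\in\R^{2N}$. By Lemma \ref{l1.2} and the
definition of $\psi$, we obtain \eqref{3.3} with $z$ replaced by the
nilpotent form $\omega/2i\pi$. As $N$ is arbitrary, every Taylor
coefficient at $z=0$ of $\Phi^0+du\,\Phi^u$ converges to the
corresponding coefficient of the right-hand side.

By Theorem \ref{t3.2}~a) and Cauchy's estimates, \eqref{3.3} follows for
$|z|<2$ and $u\in i\R$. By the same bound and Vitali's theorem in the
variable $u$, it holds for all $u\in\C$.
\end{proof}

\subsection{A proof of Theorem \ref{t0.1}}\label{s3.3}

The integrand in \eqref{0.1}, with $zK$ in place of $K$, is
$\Phi^t(t,0)$. In every $\cC^m$-norm it is $O(t^{-1/2})$ as $t\to0$, by
Theorem \ref{t3.2}~b), and $O(t^{-3/2})$ as $t\to\infty$, by Theorem
\ref{t3.1}. Both bounds are uniform for $|z|\le2$. Hence
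$\wi\eta_{g,zK}$ is smooth on $B$ and holomorphic in $z$. Taking
$|K|=\beta$ gives the stated domain.

Since $\Phi$ is closed, $d^B\Phi^t=\partial_t\Phi^0$. So for $z=1$,
\[
d\wi\eta_{g,K}=\lim_{t\to0}\Phi^0(t,0)-\lim_{t\to\infty}\Phi^0(t,0).
\]
Proposition \ref{p3.3} and Theorem \ref{t3.1} now give \eqref{0.2}.\qed

\subsection{A proof of Theorem \ref{t0.2}}\label{s3.4}

Take $z=1$. On the curve $u=1/t$, the term $c(K^X)$ disappears from
\eqref{3.1}. Since $\exp(-\mL_K)=e^K$ commutes with $\bB_t$, we get
\[
\Phi|_{u=1/t}=\psi\wi{\Tr}\Big[ge^K\exp\Big(-\Big(\bB_t
+dt\,\frac\partial{\partial t}\Big)^2\Big)\Big].
\]
Apply Stokes' formula to the closed form $\Phi$ on the region
$\var\le t\le A$, $0\le u\le1/t$. It shows that
\begin{equation}\label{3.4}
\int_\var^A\Phi^t(t,0)\,dt-\int_\var^A\{\Phi|_{u=1/t}\}^{dt}dt
+\int_0^{1/A}\Phi^u(A,u)\,du-\int_0^{1/\var}\Phi^u(\var,u)\,du
\end{equation}
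is an exact form on $B$. Let $A\to\infty$ and $\var\to0$.

i) By Theorem \ref{t0.1} for the pairs $(g,K)$ and $(ge^K,0)$, the first
two terms together tend to $-\wi\eta_{g,K}+\wi\eta_{ge^K}$.

ii) The third term is the integral of $\Phi$ over the segment
$r=A^{-1/2}$, $0\le\sigma\le1$. It tends to $0$ by Theorem \ref{t3.1},
because the pull-back of $\Phi$ to $\{r=0\}$ does not contain $d\sigma$.

iii) By Theorem \ref{t3.2}~c), Proposition \ref{p3.3} and dominated
convergence, the last term tends to
\[
-\int_0^\infty\int_{X^g}\frac{\vartheta}{8i\pi}
\exp\Big(u\,\frac{d\vartheta-2i\pi|K^X|^2}{8i\pi}\Big)\alpha_K\,du .
\]
The substitution $u=4/v$ shows that this is $\mM_{g,K}$.

Thus the smooth form $-\wi\eta_{g,K}+\wi\eta_{ge^K}+\mM_{g,K}$ is a
bounded pointwise limit of exact forms. Its integral over every smooth
cycle vanishes, so it is closed, and exact by de Rham's theorem. This is
\eqref{0.4}. Applying $d$, and using \eqref{0.2} for $(g,K)$ and
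$(ge^K,0)$, we get \eqref{0.5}. The remaining assertions were proved in
Proposition \ref{p2.2}.\qed

\section{A proof of Theorem \ref{t3.1}}\label{s4}

In this section we treat $r=t^{-1/2}$ as a perturbation parameter. We
work in a local trivialization of the fibration, with $z$ bounded.

Put $\Theta=\frac14((z-\sigma)c(K^X)-c(T^H))$. Then
$\bA=r^{-1}D+\nabla^{\bE}+r\Theta+dr\,\partial_r+d\sigma\,\partial_\sigma$.
So $H=r^2(\bA^2+z\mL_K)$ is a polynomial in $r$,
\begin{equation}\label{4.1}
\begin{gathered}
H=H_0+rH_1+r^2H_2+O(r^3),\\
H_0=D^2-dr\,D,\quad H_1=[D,\nabla^{\bE}],\quad
H_2=(\nabla^{\bE})^2+[D,\Theta]+z\mL_K+dr\,\Theta .
\end{gathered}
\end{equation}
The difference $H-D^2$ is a fiberwise differential operator of order at
most one.

As $\Ker D$ is a vector bundle and $B$ is compact, there is $\zeta_0>0$
such that the spectrum of $D^2$ lies in $\{0\}\cup[2\zeta_0,\infty)$. Let
$\Gamma_0$ be the circle $|\zeta|=\zeta_0$, and let $\Gamma_1$ consist of
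the half-lines $\zeta_0+e^{\pm i\pi/4}\R_+$. On and outside these
contours, $(\zeta-H_0)^{-1}$ is uniformly bounded from $L^2$ to the
Sobolev space of order two, since $dr\,D$ is nilpotent. By a Neumann
series, the same is true of $(\zeta-H)^{-1}$ for small $r$. Put
\[
\Pi=\frac1{2i\pi}\int_{\Gamma_0}(\zeta-H)^{-1}d\zeta,\qquad M=H\Pi=\Pi M\Pi .
\]
These operators have finite rank and are smooth in all parameters,
including at $r=0$. We have
\begin{equation}\label{4.2}
e^{-H/r^2}=\Pi\,e^{-M/r^2}
+\frac1{2i\pi}\int_{\Gamma_1}e^{-\zeta/r^2}(\zeta-H)^{-1}d\zeta .
\end{equation}
After $n$ integrations by parts, the last integral involves
$(\zeta-H)^{-n-1}$, which is bounded in trace norm together with its
derivatives in the parameters. So this term and all its derivatives are
$O(e^{-c/r^2})$ in trace norm.

At $r=0$, the operator $\Pi$ is the orthogonal projection $\Pi_0$ on
$\Ker D$, and $M=0$. Let a prime denote $\partial_r$ at $r=0$. From
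$M=\Pi M\Pi$, $\Pi_0H_0=0$ and $\Pi_0D=D\Pi_0=0$, we get
\[
M'=\Pi_0M'\Pi_0=\Pi_0[D,\nabla^{\bE}]\Pi_0=0 .
\]
Hence $\wi M=M/r^2$ is smooth at $r=0$. By \eqref{4.2}, so is $\Phi$.

To find the pull-back to $\{r=0\}$, set $dr=0$. The equation $M'=0$ reads
$D^2\Pi'=-D\nabla^{\bE}\Pi_0$, so
$D\Pi'=-(1-\Pi_0)\nabla^{\bE}\Pi_0$. Expanding
$\Pi_0M\Pi_0=\Pi_0H\Pi\Pi_0$ to second order, we obtain
\begin{align*}
\wi M|_{r=0}&=\Pi_0H_2\Pi_0+\Pi_0\nabla^{\bE}D\,\Pi'\Pi_0\\
&=\Pi_0\big((\nabla^{\bE})^2+z\mL_K
-\nabla^{\bE}(1-\Pi_0)\nabla^{\bE}\big)\Pi_0
=\Pi_0\big((\nabla^{\Ker D})^2+z\mL_K\big)\Pi_0 .
\end{align*}
For $z=1$, the pull-back of $\Phi$ is therefore
$\psi\wi{\Tr}|_{\Ker D}[ge^K\exp(-(\nabla^{\Ker D})^2)]$. This is the
Chern character form if $n$ is even. It vanishes if $n$ is odd, since the
exponential has even degree.\qed

\section{A proof of Theorem \ref{t3.2}}\label{s5}

In Sections \ref{s5.1}--\ref{s5.3} we write the heat kernel as a sum over
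geodesic polygons and prove one estimate for its terms. In Sections
\ref{s5.4}--\ref{s5.6} we apply this estimate with three choices of
weights.

Throughout, we work on one fiber $X$, with distance $d$, and we assume
\[
|K|\le\beta,\qquad|z|\le2,\qquad t|u|\le1,\qquad0<t\le\delta^2 .
\]
The numbers $\beta,\delta\in(0,1]$ will be chosen small. For $t$ bounded
away from $0$, Theorem \ref{t3.2} holds by continuity. Constants $C,c>0$
depend only on the geometric data and on $g$. Any further dependence is
shown by a subscript.

\subsection{The Volterra series}\label{s5.1}

Let $\nabla$ and $V$ be as in Proposition \ref{p1.3}. By Theorem
\ref{t1.1}~b), the curvature of $\nabla$ is $t^{-1}\ct(\Omega)$, where
\begin{equation}\label{5.1}
\Omega(U,U')=\tfrac12\la R^{TX}U,U'\ra+tR^{\mE/\mS}(U,U')
-\frac{z+tu}4\,d\vartheta(U,U').
\end{equation}
As a symbol, the first term is a bounded $2$-form. The other two have
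degree $0$ and size $O(t+\beta)$.

For nearby points $x,x'$, let $P(x,x')$ be the parallel transport for
$\nabla$ along the short geodesic $\gamma$ from $x'$ to $x$. The usual
formula for a connection in radial gauge, together with \eqref{1.3},
gives
\begin{equation}\label{5.2}
\nabla_UP(\cdot,x')=t^{-1}\ct\big(a_{x,x'}(U)\big)P(x,x'),\qquad
a_{x,x'}(U)=\int_0^1\Omega(\dot\gamma,J)\,d\theta .
\end{equation}
Here $U\in T_xX$, $J$ is the Jacobi field with $J(0)=0$ and $J(1)=U$, and
the values of $\Omega$ are transported to $x$ by $\nad$. Thus $a$ is
smooth in $(x,x')$, with bounds independent of the parameters, and it
vanishes on the diagonal. Its divergence $\dv a=(\nad_{e_i}a)(e_i)$ in
$x$ also vanishes there, because $\Omega$ is antisymmetric.

Let $0\le\chi(x,x')\le1$ be a smooth function of $d(x,x')$ which equals
$1$ near the diagonal and is supported inside the injectivity radius. For
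$0<\tau\le1$, put
\[
p_\tau(x,x')=(4\pi t\tau)^{-n/2}e^{-d(x,x')^2/4t\tau},\qquad
q_\tau=\chi\,p_\tau P .
\]
Since $\Delta_xd^2=2n+O(d^2)$, we have
$(\partial_\tau-t\Delta_x)(\chi p_\tau)=(f_1/\tau+tf_2)p_\tau$, where
$f_1,f_2$ are smooth and $f_1=O(d^2)$. The gradient of $\chi p_\tau$ is
radial, and $P$ is parallel in the radial direction. So for any constant
$V_0$,
\begin{equation}\label{5.3}
\begin{gathered}
(\partial_\tau+\mH-V_0)\,q_\tau=p_\tau F_\tau P,\\
F_\tau=\frac{f_1}\tau+tf_2+\chi\Big(V-V_0-\ct(\dv a)
-\frac1t\sum_i\ct\big(a(e_i)\big)^2\Big).
\end{gathered}
\end{equation}
Moreover, $q_\tau$ tends to the identity as $\tau\to0$. Iterating
Duhamel's formula as in \cite[\S2.4]{BGV}, we obtain
\begin{multline}\label{5.4}
e^{-\mH}(x',x)=e^{-V_0}\sum_{k\ge0}(-1)^k\int_{\Delta_k}\int_{X^k}
\chi(x_0,x_1)\prod_{j=0}^kp_{\tau_j}(x_j,x_{j+1})\\
\times P(x_0,x_1)F_1P(x_1,x_2)\cdots F_kP(x_k,x_{k+1}).
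\end{multline}
Here $x_0=x'$, $x_{k+1}=x$ and $F_j=F_{\tau_j}(x_j,x_{j+1})$. The simplex
$\Delta_k=\{\tau_j\ge0,\ \tau_0+\dots+\tau_k=1\}$ has volume $1/k!$. For
fixed parameters, the series converges in operator norm by Schur's test.
Its terms are continuous kernels, and it converges uniformly by Lemma
\ref{l5.1} below, so \eqref{5.4} holds pointwise.

We regard $(x_0,\dots,x_{k+1})$ as a geodesic polygon, and we put
\[
d_j=d(x_j,x_{j+1}),\qquad L=\sum_{j=0}^kd_j,\qquad
E_j=\frac{d_j^2}{t\tau_j},\qquad E=\sum_{j=0}^kE_j .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{5.5}
L^2\le tE .
\end{equation}

\begin{lemma}\label{l5.1}
There is $C_1>0$ such that for all $m\in\N$,
\[
\sum_{k\ge0}(k+1)^m\frac{k!}{C_1^k}\int_{\Delta_k}\int_{X^k}
e^{E/16}\prod_{j=0}^k(1+E_j)\,p_{\tau_j}(x_j,x_{j+1})
\le C_m\,t^{-n/2}e^{-d(x',x)^2/16t}.
\]
\end{lemma}

\begin{proof}
By \eqref{5.5}, $e^{E/16}\le e^{-d(x',x)^2/16t}\prod_je^{E_j/8}$. There is
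$C_2$ such that $(1+E_j)e^{E_j/8}p_{\tau_j}$ is at most
$C_2(t\tau_j)^{-n/2}$ and has integral at most $C_2$ in either variable.
Some $\tau_j$ is at least $1/(k+1)$. Use the pointwise bound for that
side of the polygon, and integrate out the vertices, starting from that
side. The integral over $X^k$ of the product of these factors is then at
most $C_2^{k+1}((k+1)/t)^{n/2}$. Take $C_1=2C_2$.
\end{proof}

We shall use the lemma together with the inequality
\begin{equation}\label{5.6}
Y^k\le k!\,C_1^{-k}e^{C_1Y}\qquad(Y\ge0).
\end{equation}

By \eqref{3.2}, up to constant factors in each degree, $\Phi^0$ and
$\Phi^u$ are the integrals over $x\in X$ of
\begin{equation}\label{5.7}
\wi{\tr}\big[g\,e^{-\mH}(g^{-1}x,x)\big]\qquad\text{and}\qquad
\wi{\tr}\big[g\,\ct(\vartheta_{g^{-1}x})\,e^{-\mH}(g^{-1}x,x)\big].
\end{equation}
So from now on $x_0=g^{-1}x$. The constant $V_0$ may depend on $x$, and
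it will always satisfy $0\le V_0\le C\beta^2/t$.

Fix a small $\var_0>0$ with the following property. If $L<\var_0$, then
$x$ has a unique nearest point $\bar x\in X^g$, we have
$d(x,\bar x)\le Cd(x,g^{-1}x)\le CL$, and the polygon lies well inside
the injectivity radius at $\bar x$. We call the polygon \emph{short} if
$L<\var_0$, and \emph{long} otherwise.

\subsection{Long polygons}\label{s5.2}

\begin{lemma}\label{l5.2}
If $\beta$ and $\delta$ are small enough, the long polygons contribute
$O(e^{-c/t})$ to \eqref{5.7}.
\end{lemma}

\begin{proof}
Use the operator norm on $\Lambda(T^*B)\otimes\mE$, for a metric in which
the $f^p$ have length $\sqrt t$. Returning to a fixed metric costs only a
power of $t$. In this norm, $\nabla=\nabla^{\mE}+O(1+\beta/t)$, and $\ct$
of a bounded $2$-form is $O(t)$. By \eqref{1.5} and \eqref{5.3},
\[
\prod_j|P(x_j,x_{j+1})|\le e^{C(1+\beta/t)L},\qquad
|F_j|\le C(1+\beta/t)(1+E_j).
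\]
For a long polygon, \eqref{5.5} gives $L/t\le E/\var_0$ and
$1/t\le E/\var_0^2$. By \eqref{5.6}, the second line of \eqref{5.4} is
thus bounded by
\[
C\,k!\,C_1^{-k}e^{C(t+\beta)E}\prod_j(1+E_j).
\]
If $C(\delta^2+\beta)\le1/32$, then
$C(t+\beta)E\le E/16-\var_0^2/32t$, and Lemma \ref{l5.1} applies.
\end{proof}

\subsection{A family of norms, and short polygons}\label{s5.3}

Let $y\in X^g$, and let $\mN\subset T_yX$ be a subspace of even dimension
which contains the normal space to $X^g$. Put
$\nu=\dim(\mN\cap T_yX^g)$. Choose an orthonormal basis $e_1,\dots,e_n$
of $T_yX$ whose first $\ell$ vectors span $T_yX^g$ and whose last
$\dim\mN$ vectors span $\mN$. Put $e^{n+p}=f^p$. For a set of indices
$I$, let $q(I)$ be the number of $i\in I$ with $i\le n$ and $e_i\in\mN$.
Let $\mu$ be a number such that
\[
0<\mu\le1,\qquad t\le\delta^2\mu .
\]
We define a norm on $\mA_y$ by
\begin{equation}\label{5.8}
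\Big\|\sum_I\ct(e^I)A_I\Big\|=\sum_Iw_I|A_I|,\qquad
w_I=\delta^{|I|}\mu^{\lfloor q(I)/2\rfloor},
\end{equation}
where $|A_I|$ is the operator norm of $A_I\in\End_{c(TX)}(\mE_y)$. When
$\mN$ is the normal space to $X^g$ and $\mu=1$, we speak of the
\emph{plain norm}. In that case $\nu=0$.

\begin{lemma}\label{l5.3}
For $A,A'\in\mA_y$ and $\xi\in\mN^*$, we have $\|AA'\|\le\|A\|\|A'\|$ and
\begin{align}
\big|\wi{\tr}[gA]\big|&\le C_\delta\,t^{\ell/2}\mu^{-\nu/2}\|A\|,\label{5.9}\\
\big|\wi{\tr}[g\,\ct(\xi)A]\big|&\le
C_\delta\,t^{\ell/2}\mu^{1-\nu/2}|\xi|\,\|A\|.\label{5.10}
\end{align}
\end{lemma}

\begin{proof}
The product $\ct(e^I)\ct(e^J)$ is $0$ or
$\pm t^{|I\cap J|}\ct(e^{I\triangle J})$, where $I\triangle J$ is the
symmetric difference. We have
\[
\lfloor q(I\triangle J)/2\rfloor\ge
\lfloor q(I)/2\rfloor+\lfloor q(J)/2\rfloor-|I\cap J| .
\]
As $t\le\delta^2\mu$, it follows that
$t^{|I\cap J|}w_{I\triangle J}\le w_Iw_J$. This proves the first
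inequality.

By \eqref{1.2}, $\wi{\tr}[g\,\ct(e^I)A_I]$ vanishes unless $I$ contains
$1,\dots,\ell$ and an even number of indices normal to $X^g$. In that
case $q=q(I)$ is even, $q\ge\nu$, and $I$ has $\ell+q-\nu$ vertical
indices. The trace is then bounded by
\[
Ct^{(\ell+q-\nu)/2}|A_I|\le Ct^{\ell/2}\mu^{-\nu/2}\mu^{q/2}|A_I| .
\]
This gives \eqref{5.9}.

Since only even values of $q$ contribute, only the terms of $A$ with
$q(I)$ odd matter in \eqref{5.10}. Multiply such a term by $\ct(e^i)$
with $e_i\in\mN$. Its norm is multiplied by $\delta\mu$ if $i\notin I$,
and by $t/\delta\le\delta\mu$ if $i\in I$. So \eqref{5.10} follows from
\eqref{5.9}.
\end{proof}

Consider now a short polygon. Let $y\in X^g$ be joined to $\bar x$ by a
minimizing geodesic of $X^g$; we allow $y=\bar x$. For $w$ near $\bar x$,
let $Q(w)$ be the parallel transport for $\nabla$ along the broken
geodesic from $y$ through $\bar x$ to $w$. For $A\in\mA_w$, put
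$\wi A=Q(w)^{-1}AQ(w)\in\mA_y$. By \eqref{1.3}, this operation acts on
symbols by $\nad$-transport, which is uniformly bounded. We denote it by
a tilde on symbols too.

The connection $\nabla$ is $g$-invariant, so $gQ(g^{-1}x)=Q(x)g$. The
contribution of the second line of \eqref{5.4} to \eqref{5.7} is
therefore $\wi{\tr}[g\mI]$, respectively
$\wi{\tr}[g\,\ct(\wi\vartheta_{x_0})\mI]$, computed at $y$, where
\begin{equation}\label{5.11}
\mI=h_0\wi F_1h_1\cdots\wi F_kh_k,\qquad
h_j=Q(x_j)^{-1}P(x_j,x_{j+1})Q(x_{j+1}).
\end{equation}

\begin{prop}\label{p5.4}
Let $\beta$ and $\delta$ be small enough. Let $Y\ge1$ be a number, which
may depend on the polygon, such that $\|\wi V(x_j)-V_0\|\le Y$ for all
$j$. Then
\begin{equation}\label{5.12}
\|\mI\|\le k!\,C_1^{-k}\,e^{CY+E/64}\prod_{j=0}^k(1+E_j).
\end{equation}
\end{prop}

\begin{proof}
A bounded symbol of degree two has norm at most $C\delta^2$. So by
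\eqref{5.1} and \eqref{5.2}, if $w,w'$ are points of the polygon or
$\bar x$, then
\begin{equation}\label{5.13}
\|\ct(\wi a_{w,w'}(U))\|\le C(\delta+\beta)\,d(w,w')|U|,\qquad
\|\ct(\wi{\dv a}_{w,w'})\|\le C .
\end{equation}
By \eqref{5.3}, we get $\|\wi F_j\|\le CY(1+E_j)$.

In the trivialization $Q$, the connection form of $\nabla$ at $w$ is
$t^{-1}\ct(\wi a_{w,\bar x})$. The element $h_j$ is the solution of the
corresponding linear differential equation along a side of length $d_j$,
and this side stays within distance $CL$ of $\bar x$. By \eqref{5.13} and
Gronwall's lemma,
\begin{equation}\label{5.14}
\|h_j\|\le\exp\big(C(\delta+\beta)Ld_j/t\big).
\end{equation}
By \eqref{5.5}, $\prod_j\|h_j\|\le e^{C(\delta+\beta)E}$. Take
$C(\delta+\beta)\le1/64$, and apply \eqref{5.6} to $CY$.
\end{proof}

\subsection{A proof of Theorem \ref{t3.2} a)}\label{s5.4}

Take $y=\bar x$, $V_0=0$ and the plain norm. For $|u|\le R$, formula
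\eqref{1.5} allows $Y=C_R$, and $\|\ct(\wi\vartheta)\|\le C$. By
\eqref{5.9}, \eqref{5.12} and Lemma \ref{l5.1}, the short polygons
contribute at most
\begin{equation}\label{5.15}
C_R\,t^{(\ell-n)/2}e^{-c\,d(x,\bar x)^2/t}
\end{equation}
to \eqref{5.7}. The integral of \eqref{5.15} in the $n-\ell$ directions
normal to $X^g$ is bounded. With Lemma \ref{l5.2}, this proves a). Note
that $\beta$ does not depend on $R$.\qed

\subsection{A proof of Theorem \ref{t3.2} b)}\label{s5.5}

Take $u=0$. Consider the family $\R_{+,s}^*\times W\to\R_{+,s}^*\times B$,
with metric $g^{TX}/s$, Clifford action $s^{-1/2}c$, and the pulled back
connection on $\mE$. By \eqref{1.1}, its connection on $TX$ is
$\nabla^{TX}-ds/2s$. So the connection on $\mE$ is still a Clifford
connection, and $R^{TX}$ and $R^{\mE/\mS}$ do not contain $ds$. For this
family, the superconnection in \eqref{1.4} is
\[
\bB_{ts}+\frac{z\,c(K^X)}{4\sqrt{ts}}
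+ds\Big(\frac\partial{\partial s}-\frac n{4s}\Big).
\]
The term $n\,ds/4s$ drops out of the square. Hence, at $s=1$, the form
$\Phi^0$ of the new family is $\Phi^0(t,0)+t\,ds\,\Phi^t(t,0)$. We must
show that its $ds$-coefficient is $O(\sqrt t)$.

We repeat Section \ref{s5.4} for the new family, with one change. For
each short polygon, we divide $w_I$ by $L+\sqrt t$ whenever $e^I$
contains $ds$. The norm remains submultiplicative, as $ds\wedge ds=0$.

The symbols of $V$ and of $\Omega(U,U')$ do not contain $ds$. They are
transported over a distance $O(L)$, so the $ds$-coefficients which they
acquire are $O(L)$. Also $\dv a_{w,w'}=O(L)$, since $\dv a$ vanishes on
the diagonal. Thus \eqref{5.13} and the bound $Y=C$ hold for the new
norm, and so does \eqref{5.12}. On the other hand, for the
$ds$-coefficient, \eqref{5.9} improves by the factor
$L+\sqrt t\le\sqrt t(1+\sqrt E)$. So the $ds$-coefficient is bounded by
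$\sqrt t$ times \eqref{5.15}. This proves b) for $m=0$.

It remains to differentiate in $b\in B$. Over a small ball, identify the
fibers and the bundles $\mE$ by parallel transport along the radii. This
commutes with $G$, so $X^g$ does not depend on $b$. To differentiate at
$b_0$, we freeze at their values for $b_0$ the division into long and
short polygons, the point $\bar x$, and the weights. The basis $e_i$ at
$\bar x$ is chosen smoothly in $b$. The integrand is then a product of
$O(k+1)$ factors which are smooth in $b$, and we bound their derivatives
of order at most $m$.

The derivatives of $d^2$ are $O(d^2)$, so those of $p_{\tau_j}$ are at
most $C_m(1+E)^mp_{\tau_j}$. The bounds for $f_1$, $f_2$, $\wi a$,
$\wi{\dv a}$ and $\wi V$ came from smoothness and from vanishing at
coincident points. These properties hold for every $b$. So the
derivatives satisfy the same bounds with larger constants, and those of
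$\wi F_j$ are at most $C_m(1+E_j)$. Differentiating the equation for
$h_j$, and using $Ld_j/t\le E$, we bound its derivatives by
$C_m(1+E)^m$ times the right-hand side of \eqref{5.14}.

In Leibniz's rule, at most $m$ factors are differentiated. The estimate
is therefore multiplied by $C_m(k+1)^m(1+E)^m$, which Lemma \ref{l5.1}
absorbs, with no new condition on $\beta$ or $\delta$. For long polygons
the same argument loses a further power of $t$, which is harmless. This
proves b).\qed

\subsection{A proof of Theorem \ref{t3.2} c)}\label{s5.6}

Fix $K$ and take $z=1$. The number $\delta$ will now depend on $K$. By
part a), we may assume that $\delta^{-2}\le u\le1/t$. The long polygons
contribute $O(e^{-c/t})=O(u^{-3/2})$. For the short polygons, put
\[
V_0=\frac u4|K^X(\bar x)|^2 .
\]
Since $K^X$ has Lipschitz constant at most $C\beta$, and $uL^2\le E$ by
\eqref{5.5}, we have
\begin{equation}\label{5.16}
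\Big|\frac u4|K^X(x_j)|^2-V_0\Big|\le C\beta(V_0+E).
\end{equation}

Suppose first that the component of $X^g$ which contains $\bar x$ meets
$X^{g,K}$. Let $y$ be a nearest point of $X^{g,K}$ in this component, at
distance $\rho$ from $\bar x$. By Section \ref{s2} and compactness,
$u\rho^2\le C_KV_0$. In \eqref{5.8}, take for $\mN$ the normal space to
$X^{g,K}$ in $X$, and take
\[
\mu=\frac1{\delta^2u}.
\]
Along the broken geodesic from $y$ to $x_j$, we have
$|K^X|\le C(\rho+L)$. Integrating the two relations \eqref{2.1} along
this path, we get
\begin{equation}\label{5.17}
\wi{d\vartheta}_{x_j}=d\vartheta_y+O\big((\rho+L)^2\big),\qquad
\wi\vartheta_{x_0}=\xi+O\big((\rho+L)^3\big),
\end{equation}
where $\xi=\frac12i_Zd\vartheta_y$ for a vector $Z$ with
$|Z|\le C(\rho+L)$. By Lemma \ref{l2.1},
$d\vartheta_y\in\Lambda^2\mN^*$, and hence $\xi\in\mN^*$. In particular,
$\|u\,\ct(d\vartheta_y)\|\le Cu\delta^2\mu=C$. Moreover,
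\begin{equation}\label{5.18}
u(\rho+L)^2\le C_K(V_0+E).
\end{equation}
By \eqref{1.5} and \eqref{5.16}--\eqref{5.18}, we may take
\begin{equation}\label{5.19}
Y=C+(C\beta+C_K\delta^2)(V_0+E)
\end{equation}
in Proposition \ref{p5.4}. We choose $\beta$ small, independently of $K$,
and then $\delta$ small. In this way the term $CY$ in \eqref{5.12} is at
most $C+(V_0+E)/64$.

Now apply \eqref{5.10} to $\xi$, and \eqref{5.9} to the remainder in
\eqref{5.17}. With \eqref{5.18}, we obtain
\begin{align*}
\big|\wi{\tr}[g\,\ct(\wi\vartheta_{x_0})\mI]\big|
&\le C_K\,t^{\ell/2}\mu^{-\nu/2}\big(\mu(\rho+L)+(\rho+L)^3\big)\|\mI\|\\
&\le C_K\,t^{\ell/2}u^{(\nu-3)/2}(1+V_0+E)^{3/2}\|\mI\| .
\end{align*}
We insert \eqref{5.12}, recall the factor $e^{-V_0}$ in \eqref{5.4}, and
sum by Lemma \ref{l5.1}. The short polygons thus contribute at most
\begin{equation}\label{5.20}
C_K\,u^{-3/2}\cdot t^{(\ell-n)/2}e^{-c\,d(x,\bar x)^2/t}
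\cdot u^{\nu/2}e^{-c_Ku\rho^2}
\end{equation}
to the second expression in \eqref{5.7}. The second factor has bounded
integral in the $n-\ell$ directions normal to $X^g$. For each component
of $X^{g,K}$, the third factor has bounded integral over $X^g$, because
that component has codimension $\nu$. So the integral of \eqref{5.20}
over $X$ is $O(u^{-3/2})$.

Suppose finally that $K^X$ has no zero on the component of $X^g$ which
contains $\bar x$. Then $V_0\ge c_Ku$. Take $y=\bar x$ and the plain
norm. We have
$\|u\,\ct(\wi{d\vartheta})\|\le Cu\delta^2\le C_K\delta^2V_0$, so
\eqref{5.19} is again admissible. The argument of Section \ref{s5.4} now
has the extra factor $e^{-V_0/2}$, and it gives $O(e^{-c_Ku})$.

This proves c), and with it Theorem \ref{t3.2}.\qed

\begin{thebibliography}{99}

\bibitem{APS75} M. F. Atiyah, V. K. Patodi and I. M. Singer,
\emph{Spectral asymmetry and Riemannian geometry. I},
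Math. Proc. Cambridge Philos. Soc. \textbf{77} (1975), 43--69.

\bibitem{BGV} N. Berline, E. Getzler and M. Vergne,
\emph{Heat kernels and Dirac operators}, Springer, Berlin, 2004.

\bibitem{Bi85} J.-M. Bismut,
\emph{The infinitesimal Lefschetz formulas: a heat equation proof},
J. Funct. Anal. \textbf{62} (1985), 435--457.

\bibitem{Bi86} J.-M. Bismut,
\emph{The Atiyah--Singer index theorem for families of Dirac operators:
two heat equation proofs}, Invent. Math. \textbf{83} (1986), 91--151.

\bibitem{Bi97} J.-M. Bismut,
\emph{Holomorphic families of immersions and higher analytic torsion
forms}, Ast\'erisque \textbf{244} (1997).

\bibitem{BC89} J.-M. Bismut and J. Cheeger,
\emph{$\eta$-invariants and their adiabatic limits},
J. Amer. Math. Soc. \textbf{2} (1989), 33--70.

\bibitem{BF86} J.-M. Bismut and D. S. Freed,
\emph{The analysis of elliptic families. II},
Comm. Math. Phys. \textbf{107} (1986), 103--163.

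\bibitem{BG00} J.-M. Bismut and S. Goette,
\emph{Holomorphic equivariant analytic torsions},
Geom. Funct. Anal. \textbf{10} (2000), 1289--1422.

\bibitem{BL91} J.-M. Bismut and G. Lebeau,
\emph{Complex immersions and Quillen metrics},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{74} (1991).

\bibitem{Bo67} R. Bott,
\emph{Vector fields and characteristic numbers},
Michigan Math. J. \textbf{14} (1967), 231--244.

\bibitem{D78} H. Donnelly,
\emph{Eta invariants for $G$-spaces},
Indiana Univ. Math. J. \textbf{27} (1978), 889--918.

\bibitem{FS17} D. Fine and S. Sawin,
\emph{Path integrals, SUSY QM and the Atiyah--Singer index theorem for
twisted Dirac}, arXiv:1605.06982.

\bibitem{Ge86} E. Getzler,
\emph{A short proof of the local Atiyah--Singer index theorem},
Topology \textbf{25} (1986), 111--117.

\bibitem{Go00} S. Goette,
\emph{Equivariant $\eta$-invariants and $\eta$-forms},
J. Reine Angew. Math. \textbf{526} (2000), 181--236.

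\bibitem{Go09} S. Goette,
\emph{Eta invariants of homogeneous spaces},
Pure Appl. Math. Q. \textbf{5} (2009), 915--946.

\bibitem{Ka} T. Kato,
\emph{Perturbation theory for linear operators}, Springer, Berlin, 1995.

\bibitem{Li26} Y. Li,
\emph{Equivariant analytic torsion forms}, arXiv:2610.17960.

\bibitem{LM20} B. Liu and X. Ma,
\emph{Differential $K$-theory and localization formula for
$\eta$-invariants}, Invent. Math. \textbf{222} (2020), 545--613.

\bibitem{LM22} B. Liu and X. Ma,
\emph{Comparison of two equivariant $\eta$-forms},
Adv. Math. \textbf{404} (2022), 108163; arXiv:1808.04044.

\bibitem{LM26} B. Liu and X. Ma,
\emph{Localization formula for Bismut--Cheeger $\eta$-forms},
arXiv:2611.39671.

\bibitem{KLM00} K. Liu and X. Ma,
\emph{On family rigidity theorems. I},
Duke Math. J. \textbf{102} (2000), 451--474.

\end{thebibliography}

\end{document}
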